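\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\roman*),itemsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
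\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}

\title{Analytic families of compacta up to the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families of compacta are equivalent if they realize the same homeomorphism types. Barto\v{s} proved that every $F_\sigma$ subset of the hyperspace $\K([0,1]^\omega)$ is equivalent to a closed one. He asked whether this extends to analytic subsets, with Peano continua as a possible counterexample.

We extend his theorem to analytic families generated by inverse limits. It follows that every analytic family of continua becomes equivalent to a closed family when one fixed Peano continuum is added to it, and so Peano continua are not a counterexample. Then we answer the question negatively: even a $G_\delta$ family closed under homeomorphic copies need not be equivalent to a closed family, and every separable metrizable space that is not $\sigma$-compact is homeomorphic to a family with no closed equivalent. Finally we determine all implications between the four notions of compactifiability and Polishability for classes of compacta, and we show that a question of Minc on spirals has a positive answer for the arc and a negative answer for the figure eight.

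\medskip\noindent\emph{Classification:} 54H05, 54B20, 54F15, 55N05.

\noindent\emph{Keywords:} hyperspace, analytic set, compactifiable class, Polishable class, inverse limit, Peano continuum, solenoid, spiral.
\end{abstract}

\section{Introduction}

Classes $\C$ and $\D$ of topological spaces are \emph{equivalent}, in symbols $\C\cong\D$, if the same homeomorphism types occur in both of them. All our compacta and continua are metrizable, all polyhedra are compact, and maps between spaces are continuous unless stated otherwise. We write $Q$ for the Hilbert cube $[0,1]^\omega$, and $\K(X)$ and $\C(X)$ for the hyperspaces of compacta and of continua in $X$ with the Vietoris topology. A family $\F\subseteq\K(Q)$ is \emph{saturated} if it contains all copies in $Q$ of its members. We study which analytic families are equivalent to closed ones.

The problem comes from the work of Barto\v{s}, Bobok, van Mill, Pyrih, and Vejnar \cite{BBMPV}. They call a class \emph{compactifiable} if it is equivalent to the family of fibers $A_b:=q^{-1}(b)$, $b\in B$, of a map $q\colon A\to B$ between compacta. If $A$ and $B$ are only required to be Polish, the class is \emph{Polishable}. The adverb \emph{strongly} is added when $q$ can be chosen closed and open. By \cite[Corollary~3.17]{BBMPV},
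\begin{equation}\label{eq:chain}
\begin{split}
\text{strongly compactifiable}&\implies\text{compactifiable}\\
&\implies\text{strongly Polishable}\implies\text{Polishable}.
\end{split}
\end{equation}
The strong notions can be expressed in terms of hyperspaces.

\begin{theorem}[{\cite[Theorems 3.13, 3.14, and 4.26]{BBMPV}}]\label{thm:known}
Let $\C$ be a class of compacta.
\begin{enumerate}
\item $\C$ is strongly compactifiable if and only if it is equivalent to a closed subset of $\K(X)$ for some compactum $X$, which may be taken to be $Q$.
\item $\C$ is strongly Polishable if and only if it is equivalent to an analytic subset of $\K(X)$ for some Polish space $X$, if and only if it is equivalent to a $G_\delta$ subset of $\K(Q)$.
\item If $\C$ is strongly Polishable and $X$ is Polish, then the copies of members of $\C$ in $X$ form an analytic subset of $\K(X)$.
\end{enumerate}
\end{theorem}

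For brevity we call strongly Polishable classes of compacta \emph{analytic}. Our starting point is the main theorem of \cite{Bartos}.

\begin{theorem}[{\cite[Theorem~3.6]{Bartos}}]\label{thm:Bartos}
Strong compactifiability is preserved by countable unions. In particular, each $F_\sigma$ family in $\K(Q)$ is equivalent to a closed family.
\end{theorem}

Three questions were left open. The first asks whether some analytic family fails to be equivalent to a closed one, the proposed candidate being the class of Peano continua \cite[Question~3.8]{Bartos}. The second asks for examples distinguishing the properties in \eqref{eq:chain} \cite{BBMPV}. The third, due to Minc \cite[Question~1]{Minc}, motivated the theory. It asks whether the class of all \emph{spirals} over a given continuum $X$, i.e.\ of all metrizable compactifications of $[0,\infty)$ with remainder $X$, is compactifiable. Vejnar \cite{Vejnar} answered negatively another question of Minc, in which every spiral has to occur exactly once. The positive result closest to ours is in \cite[Section~5]{BBMPV}: for a countable class of compacta $\cP$, the class of all $\cP$-like spaces is compactifiable.

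In the second section we extend Theorem~\ref{thm:Bartos} to analytic families that have $F_\sigma$ families of projections (Theorem~\ref{thm:projections}). Consequently, every analytic class between a countable class $\cP$ and the class of $\cP$-like spaces is strongly compactifiable (Theorem~\ref{thm:like}). So is every analytic class of continua containing one particular Peano continuum (Theorem~\ref{thm:one}), and every analytic class of zero-dimensional compacta, of compact ANRs, or of one-dimensional Peano continua (Theorem~\ref{thm:hereditary}).

In the third section we answer the first question. We find a saturated $G_\delta$ family that is not even compactifiable (Theorem~\ref{thm:saturated}), and we prove a converse to Theorem~\ref{thm:Bartos} (Theorem~\ref{thm:converse} and Corollary~\ref{thm:sigma}). This also shows that the additional continuum and both bounds on the dimension above are needed. In the fourth section we prove that for classes of compacta the last implication in \eqref{eq:chain} can be reversed and the other two cannot (Corollary~\ref{thm:picture}). In the fifth section we show that the answer to Minc's question depends on $X$, and we obtain a planar counterexample to the first question (Theorems~\ref{thm:arc} and~\ref{thm:eight}).

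\section{Inverse limits and strongly compactifiable classes}

Let $\pi_k\colon Q^\omega\to Q^k$ be the projection onto the first $k$ factors. The case $\F=\emptyset$ of the following theorem is Theorem~\ref{thm:Bartos}, which we use in the last step of the proof.

\begin{theorem}\label{thm:projections}
Let $\F\subseteq\K(Q^\omega)$ be analytic and let $\D_k\subseteq\K(Q^k)$, $k\geq1$, be $F_\sigma$. Suppose that every $F\in\F$ satisfies $\pi_k[F]\in\D_k$ for infinitely many $k$. Then the class $\C:=\F\cup\bigcup_k\D_k$ is strongly compactifiable.
\end{theorem}

\begin{proof}
We write $\D_k=\bigcup_{n\in\omega}\D_{k,n}$ with $\D_{k,n}$ compact, and we fix a closed set $R\subseteq\K(Q^\omega)\times\omega^\omega$ projecting onto $\F$. Let $W$ consist of all
\[
w=(F,(a_j)_j,(k_j)_j,(n_j)_j)\in\K(Q^\omega)\times(\omega^\omega)^3
\]
such that $(F,(a_j)_j)\in R$, $0<k_0<k_1<\cdots$, and $\pi_{k_j}[F]\in\D_{k_j,n_j}$ for every $j$. The set $W$ is closed and projects onto $\F$.

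For $w\in W$ we put $\sigma_j(w):=\sum_{i\leq j}(a_i+k_i+n_i)\geq1$ and $k_{-1}:=0$. Let $L_w\colon Q^\omega\to Q^\omega$ multiply the $i$-th factor by $1/\sigma_j(w)$ whenever $k_{j-1}\leq i<k_j$. This is an embedding, so $G(w):=L_w[F]$ is homeomorphic to $F$. For $r\in\omega$ let $\G_r$ be the closure of $\{G(w):w\in W,\ \sigma_0(w)\leq r\}$ in $\K(Q^\omega)$. We claim that every $K\in\G_r$ is homeomorphic to a member of $\C$.

Let $G(w^m)\to K$ where $\sigma_0(w^m)\leq r$, and let $F^m$ be the first entry of $w^m$. After passing to a subsequence, $F^m$ converges to some $F$, and each integer entry of $w^m$ is either eventually constant or tends to infinity. If all of them are eventually constant, then $w^m$ converges to some $w\in W$, and $L_{w^m}\to L_w$ uniformly. Hence, $K=L_w[F]\cong F\in\F$.

Otherwise, there is a largest $j\geq0$ such that the sequence $(\sigma_j(w^m))_m$ is bounded. The integer entries with indices at most $j$ are eventually constant. Let $k$ and $n$ be the eventual values of $k_j$ and $n_j$. Since $\D_{k,n}$ is closed, it contains $\pi_k[F]$. Since $\sigma_{j+1}(w^m)\to\infty$, the maps $L_{w^m}$ converge uniformly to a map $L$ that multiplies the first $k$ factors by positive constants and the other factors by zero. Hence, $K=L[F]\cong\pi_k[F]\in\D_k$.

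This proves the claim. It follows that $\C\cong\bigcup_r\G_r\cup\bigcup_{k,n}\D_{k,n}$, and Theorem~\ref{thm:Bartos} applies.
\end{proof}

A compactum is called \emph{$\cP$-like} if it is homeomorphic to the limit of an inverse sequence of members of $\cP$ with surjective bonding maps. We need two classical results.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item (Freudenthal \cite{Freudenthal}.) Every compactum is the limit of an inverse sequence of polyhedra with surjective bonding maps.
\item (Brown \cite[Theorem~3]{Brown}.) Let $(X_k,f_k)$ be an inverse sequence of compacta, and for every $k$ let $M_k$ be a set of maps $X_{k+1}\to X_k$ whose uniform closure contains $f_k$. There are $g_k\in M_k$ such that $\varprojlim(X_k,g_k)\cong\varprojlim(X_k,f_k)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:like}
Let $\C$ be an analytic class. If there is a countable class $\cP\subseteq\C$ such that every member of $\C$ is $\cP$-like, then $\C$ is strongly compactifiable.
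\end{theorem}

\begin{proof}
We may suppose that $\cP\subseteq\K(Q)$. For all $P,P'\in\cP$ we select a countable dense subset of the space of surjections $P'\to P$. Let $\D_k$ consist of all sets
\[
\{(y_i)_{i<k}\in P_0\times\dots\times P_{k-1}: y_i=g_i(y_{i+1})\text{ for }i<k-1\}
\]
where $P_i\in\cP$ and $g_i\colon P_{i+1}\to P_i$ are selected maps. Such a set is homeomorphic to $P_{k-1}$, and $\D_k$ is countable. Let $\F$ consist of all copies $F\subseteq Q^\omega$ of members of $\C$ such that $\pi_k[F]\in\D_k$ for every $k$. This family is analytic by Theorem~\ref{thm:known}(iii). By Brown's theorem every member of $\C$ is homeomorphic to the limit of a sequence of selected maps. As these maps are surjective, the limit belongs to $\F$. So $\C\cong\F\cup\bigcup_k\D_k$, and we use Theorem~\ref{thm:projections}.
\end{proof}

To apply the theorem we have to find suitable classes $\cP$. Let us say that a map $Y\to Z$ \emph{passes through $\cP$} if it is the composition of two surjections $Y\to P\to Z$ with $P\in\cP$.

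\begin{observation}\label{thm:pass}
If every bonding map of an inverse sequence of compacta is a uniform limit of maps passing through $\cP$, then the limit of the sequence is $\cP$-like. Indeed, by Brown's theorem we may suppose that the bonding maps themselves pass through $\cP$. Then we insert the intermediate spaces into the sequence and omit the original ones.
\end{observation}

\begin{lemma}\label{thm:whiskers}
Let $v\colon K\to X$ be a map from a nondegenerate connected polyhedron to a compactum. Let $N_i$, $i<n$, be disjoint neighborhoods of points $a_i\in K$, and let $X_i\subseteq X$ be Peano continua with $v(a_i)\in X_i$. There is a map $v'$ of $K$ onto $v[K]\cup\bigcup_iX_i$ that agrees with $v$ outside $\bigcup_iN_i$ and satisfies $v'[N_i]\subseteq v[N_i]\cup X_i$ for every $i<n$.
\end{lemma}

\begin{proof}
We triangulate $K$ so that each $a_i$ is a vertex whose closed star lies in $N_i$. The star is the cone over a nonempty link. We write its points as $[y,t]$, where $t\in[0,1]$ and $[y,0]=a_i$. Let $\lambda_i\colon[0,1]\to X_i$ be a surjection with $\lambda_i(1)=v(a_i)$. We put $v'([y,t]):=\lambda_i(2t)$ for $t\leq1/2$, $v'([y,t]):=v([y,2t-1])$ for $t\geq1/2$, and $v':=v$ outside the stars.
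\end{proof}

There are only countably many polyhedra up to homeomorphism. Let $\Omega$ be a one-point union of copies of all nondegenerate connected polyhedra, with diameters tending to zero. It is a Peano continuum.

\begin{theorem}\label{thm:one}
Let $\C$ be an analytic class.
\begin{enumerate}
\item The union of $\C$ and the class of all polyhedra is strongly compactifiable.
\item If $\C$ consists of continua, then $\C\cup\{\Omega\}$ is strongly compactifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:like} and Freudenthal's theorem. In the second claim the degenerate members may be set aside by Theorem~\ref{thm:Bartos}, so it is enough to show that every nondegenerate continuum is $\{\Omega\}$-like.

Let $K$ be one of the polyhedra forming $\Omega$, let $\Omega'$ be the union of the others, and let $a$ be the common point. Given a neighborhood $N$ of $a$ in $K$, we apply Lemma~\ref{thm:whiskers} to the inclusion $K\subseteq\Omega$ and to the Peano continuum $\Omega'$. We get a surjection $v'\colon K\to\Omega$. If $r\colon\Omega\to K$ collapses $\Omega'$ to $a$, then $r\circ v'$ maps $N$ into itself and is the identity elsewhere. Hence $\id_K$, and so every surjection onto $K$, is a uniform limit of maps passing through $\{\Omega\}$. A nondegenerate continuum is the limit of a sequence of nondegenerate connected polyhedra with surjective bonding maps, so Observation~\ref{thm:pass} applies.
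\end{proof}

\begin{corollary}
The class of all Peano continua is strongly compactifiable.
\end{corollary}

\begin{proof}
The class contains $\Omega$. It is analytic since the Peano continua in $Q$ are exactly the ranges of maps $[0,1]\to Q$.
\end{proof}

For several kinds of spaces nothing has to be added. A compactum $X$ is an \emph{approximate polyhedron} if $\id_X$ is a uniform limit of compositions $X\to K\to X$ of not necessarily surjective maps, where $K$ ranges over polyhedra. It is well known that compact ANRs have this property. So do one-dimensional Peano continua: we map $X$ to the one-dimensional nerve of a fine open cover, and we send the edges of the nerve back to small paths.

\begin{lemma}\label{thm:approximate}
If $X$ is a locally connected approximate polyhedron, then $\id_X$ is a uniform limit of maps passing through the class of polyhedra.
\end{lemma}

\begin{proof}
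The space $X$ has finitely many components. They are retracts of $X$, and so approximate polyhedra. Hence, we may suppose that $X$ is a nondegenerate Peano continuum. Let $0<\varepsilon<\diam(X)/2$, and let $0<\delta\leq\varepsilon$ be such that any two points at distance $<\delta$ are joined by a path of diameter $<\varepsilon$. We take a polyhedron $K$ and maps $u\colon X\to K$, $v\colon K\to X$ with $d(v\circ u,\id_X)<\delta$.

First we make $u$ surjective. We triangulate $K$. As long as $u$ misses an interior point of a maximal simplex, we delete the interior of this simplex and compose $u$ with the radial projection from that point. No point $u(x)$ leaves a closed simplex in which it started, so the inequality $d(v\circ u,\id_X)<\delta$ survives if the triangulation is fine enough. In the end $u$ is onto, and so $K$ is connected. It is nondegenerate by the choice of $\varepsilon$.

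Now we cover $X$ by finitely many Peano continua of diameter $<\varepsilon$. To each of them we add a path of diameter $<\varepsilon$ leading to a point $v(a)$, $a\in K$, and we merge the continua with the same $a$. This gives distinct points $a_i\in K$ and a cover of $X$ by Peano continua $X_i\ni v(a_i)$ of diameter $<4\varepsilon$. Lemma~\ref{thm:whiskers} with $\diam(v[N_i])<\varepsilon$ yields a surjection $v'\colon K\to X$ such that $d(v'\circ u,\id_X)<6\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:hereditary}
An analytic class $\C$ is strongly compactifiable if it consists
\begin{enumerate}
\item of locally connected approximate polyhedra, e.g.\ of compact ANRs or of one-dimensional Peano continua, or
\item of zero-dimensional compacta.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify the assumption of Theorem~\ref{thm:like}.

(i) We fix a countable list of all polyhedra up to homeomorphism. For $K,K'$ from the list, the maps $K'\to K$ passing through $\C$ form a separable metric space. Hence, there is a countable class $\cP\subseteq\C$ such that each of these maps is a uniform limit of maps passing through $\cP$. Let $X\in\C$. By Lemma~\ref{thm:approximate} and by Brown's theorem applied to the constant sequence $(X,\id_X)$, there are polyhedra $K_k$ from the list and surjections $u_k\colon X\to K_k$, $v_k\colon K_k\to X$ such that
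\[
X\cong\varprojlim(X,v_k\circ u_k)\cong\varprojlim(K_k,u_k\circ v_{k+1}).
\]
The maps $u_k\circ v_{k+1}$ pass through $\C$, so $X$ is $\cP$-like by Observation~\ref{thm:pass}.

(ii) A zero-dimensional compactum with finitely many isolated points is finite or is the sum of the Cantor space and a finite space. These are countably many types, and we put into $\cP$ representatives of those that occur in $\C$. Suppose that the class $\C'$ of the remaining members is nonempty. There is $D\in\C'$ that embeds into every member of $\C'$. Indeed, uncountable members contain the Cantor space, so any $D$ will do if all members are uncountable. Otherwise, since countable compacta are homeomorphic to ordinals, we take the member corresponding to the least ordinal. By shifting a convergent sequence of distinct isolated points we see that the sum of $D$ and a finite space is homeomorphic to $D$.

It remains to show that every $X\in\C'$ is $\{D\}$-like. We may suppose that $D\subseteq X\subseteq2^\omega$. Let $r(x)$ be the lexicographically least of the points of $D$ sharing the longest initial segment with $x$. This defines a retraction $r\colon X\to D$ that is locally constant outside $D$. Let $\chi_i$, $i\in\omega$, list the characteristic functions of all clopen subsets of $X$ disjoint from $D$. The maps $e_k:=(r,\chi_0,\dots,\chi_{k-1})$ together separate points, so $X\cong\varprojlim e_k[X]$ with projections as the bonding maps. Each $e_k[X]$ is the union of $D\times\{0\}^k$ and a finite set, and so is homeomorphic to $D$.
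\end{proof}

\section{Analytic classes that are not compactifiable}

By $H^m$ we denote \v{C}ech cohomology with integer coefficients. We use its standard properties \cite{ES}. The most important one is \emph{continuity}: $H^m$ turns inverse limits of compacta into direct limits. In particular, the cohomology groups of a compactum are countable, every class on a closed subset extends to a closed neighborhood, and a class vanishing on a closed subset vanishes on a closed neighborhood. For an element $c$ of an abelian group $G$ we write $\ell\mid c$ if $c\in\ell G$.

Our obstruction rests on the fact that along the fibers of a map, being nonzero is a closed condition while being divisible is an open condition.

\begin{lemma}\label{thm:charts}
Let $q\colon A\to B$ be a map between compacta and let $m\geq1$. There is a countable set $\cZ$ of pairs $(Z,c)$, where $Z\subseteq B$ is compact and $c$ assigns to each $b\in Z$ a nonzero element $c_b\in H^m(A_b)$, with the following properties.
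\begin{enumerate}
\item For every $b\in B$, each nonzero element of $H^m(A_b)$ equals $c_b$ for some $(Z,c)\in\cZ$ with $b\in Z$.
\item For every $(Z,c)\in\cZ$ and $\ell\geq1$, the set $\{b\in Z:\ell\mid c_b\}$ is open in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ range over the closures of the members of a countable base of $B$, and let $c$ range over the countable group $H^m(q^{-1}[V])$. For $b\in V$ let $c_b$ be the restriction of $c$ to $A_b$. Suppose that $c_b=\ell a$ where $\ell\geq0$ and $a\in H^m(A_b)$. By continuity, $a$ extends over $q^{-1}[V']$ for a closed neighborhood $V'$ of $b$ in $V$, and the equality $c=\ell a$ holds over a smaller neighborhood. Hence, $\{b\in V:c_b\in\ell H^m(A_b)\}$ is open in $V$. For $\ell=0$ this says that $Z:=\{b\in V:c_b\neq0\}$ is compact, and for $\ell\geq1$ it gives (ii). The pairs $(Z,c)$ satisfy (i), again by continuity.
\end{proof}

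A \emph{solenoid} is the limit of an inverse sequence of circles and covering maps of degree at least $2$. We shall use the following particular solenoids.

\begin{definition}
Let $\bS\subseteq\DD\subseteq\mathbb{C}$ be the unit circle and the closed unit disc, and let $p_0<p_1<\cdots$ be the primes. For $I\subseteq\omega$ we put
\[
\Sigma_I:=\{(z,(z_n)_{n\in I})\in\bS\times\bS^I: z_n^{p_n}=z\text{ for every }n\in I\},
\]
and we denote by $G_I$ the subgroup of $\mathbb{Q}$ generated by $1$ and by $1/p_n$, $n\in I$.
\end{definition}

\begin{observation}\label{thm:solenoid}
If $I$ is finite and $N=\prod_{n\in I}p_n$, then $u\mapsto(u^N,(u^{N/p_n})_{n\in I})$ is a homeomorphism $\bS\to\Sigma_I$, and for $n\notin I$ the projection $\Sigma_{I\cup\{n\}}\to\Sigma_I$ is a covering of degree $p_n$. Hence, for infinite $I$ the space $\Sigma_I$ is a solenoid and $H^1(\Sigma_I)\cong G_I$.

The group $G_I$ consists of the fractions whose denominators are products of distinct primes $p_n$, $n\in I$. So for every nonzero $c\in G_I$ the set $\{n:p_n\mid c\}$ differs from $I$ by a finite set.
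\end{observation}

\begin{theorem}\label{thm:saturated}
Let $\cS$ be the class of all continua $K$ such that every element of $H^1(K)$ is divisible by infinitely many integers. The saturated family $\cS\cap\K(Q)$ is $G_\delta$. The class $\cS$ contains all solenoids, and no subclass of $\cS$ containing all solenoids is compactifiable.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{thm:charts} with $m=1$ to the projection
\begin{equation}\label{eq:universal}
\{(x,K)\in Q\times\C(Q):x\in K\}\to\C(Q).
\end{equation}
The set $\C(Q)\setminus\cS$ is the union of the compact sets $\{K\in Z:\ell\nmid c_K\text{ for all }\ell>N\}$, where $(Z,c)\in\cZ$ and $N\in\omega$. So $\cS\cap\K(Q)$ is $G_\delta$. The first cohomology group of a solenoid is the direct limit of a sequence of multiplications $\ZZ\to\ZZ$ by integers $\geq2$, and so solenoids belong to $\cS$.

Now let $q\colon A\to B$ be any map between compacta with all fibers in $\cS$, and let $\cZ$ be given by Lemma~\ref{thm:charts} for this map. We find a solenoid that is homeomorphic to no fiber. For $(Z,c)\in\cZ$ and $N\in\omega$ the open sets $\{b\in Z:\ell\mid c_b\}$, $\ell>N$, cover $Z$. By compactness there is a number $f_{Z,c}(N)$ such that every $c_b$, $b\in Z$, has a divisor in the interval $(N,f_{Z,c}(N)]$. Let $f$ eventually dominate each of the countably many functions $f_{Z,c}$. Then every nonzero element of every group $H^1(A_b)$ has a divisor in $(N,f(N)]$ for all sufficiently large $N$.

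We choose primes $r_0<r_1<\cdots$ such that $r_j>f(N_j)$ where $N_j:=j\,r_0\cdots r_{j-1}$. Let $I$ be the set of their indices, and let $c\in G_I$ be a nonzero fraction with numerator $a$. If $\ell\mid c$ in $G_I$, then $\ell$ divides the integer $a\,r_0\cdots r_i$ for some $i$. If moreover $0<\ell<r_j$, then $\ell$ divides $a\,r_0\cdots r_{j-1}$. Therefore, $c$ has no divisor in $(N_j,f(N_j)]$ when $j\geq|a|$, and $\Sigma_I$ is the desired solenoid.
\end{proof}

Next we show that $\sigma$-compactness in Theorem~\ref{thm:Bartos} cannot be replaced by any weaker topological property of the family.

\begin{definition}
We fix open sets $U_n\subseteq Q$, $n\in\omega$, such that $\diam(U_n)\to0$ and the set $I(x):=\{n:x\in U_n\}$ is infinite for every $x\in Q$. We say that a compactum $K$ \emph{codes} a point $x\in Q$ \emph{in degree $m$} if $H^m(K)\neq0$ and for every nonzero $c\in H^m(K)$ the set $\{n:p_n\mid c\}$ differs from $I(x)$ by a finite set.

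Since $I(x)\cap I(y)$ is finite for $x\neq y$, a compactum codes at most one point in a given degree.
\end{definition}

\begin{proposition}\label{thm:coded}
Let $m\geq1$ and let $\C$ be a compactifiable class each of whose members codes a point in degree $m$. The set $M\subseteq Q$ of the coded points is $F_\sigma$.
\end{proposition}

\begin{proof}
Let $q\colon A\to B$ witness the compactifiability and let $\cZ$ be given by Lemma~\ref{thm:charts}. For $(Z,c)\in\cZ$ and $j\in\omega$ the set
\[
E_{Z,c,j}:=\{(b,x)\in Z\times Q: x\in\overline{U_n}\text{ whenever }n\geq j\text{ and }p_n\mid c_b\}
\]
is compact. If $A_b$ codes $x$, then $(b,x)$ belongs to one of these sets. Conversely, let $(b,x)\in E_{Z,c,j}$ and let $y$ be the point coded by $A_b$. For all but finitely many $n\in I(y)$ we have $x,y\in\overline{U_n}$, and so $x=y$. Hence, $M$ is the union of the projections of the countably many sets $E_{Z,c,j}$.
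\end{proof}

\begin{theorem}\label{thm:converse}
There is an embedding $\Phi\colon Q\to\C(Q)$ with pairwise non-homeomorphic values such that the following conditions are equivalent for every $M\subseteq Q$.
\begin{enumerate}
\item $M$ is $F_\sigma$.
\item $\Phi[M]$ is equivalent to a closed subset of $\K(Q)$.
\item $\Phi[M]$ is compactifiable.
\end{enumerate}
We may arrange that all values of $\Phi$ are solenoids, or that all of them are two-dimensional Peano continua.
\end{theorem}

\begin{proof}
It is enough to find a map $\Phi$ such that $\Phi(x)$ codes $x$ in a fixed degree. Then the values are pairwise non-homeomorphic, so $\Phi$ is an embedding, and the conditions are equivalent by Theorem~\ref{thm:Bartos} and Proposition~\ref{thm:coded}. The ambient spaces used below are homeomorphic to $Q$.

Let $w_n\colon Q\to[0,1]$ be a map that is positive exactly on $U_n$. We define $\mu_x\colon\DD\times\DD^\omega\to\DD\times\DD^\omega$ by $\mu_x(z,(z_n)_n):=(z,(w_n(x)z_n)_n)$, and we put
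\[
\Phi_1(x):=\mu_x[\Sigma_\omega].
\]
The map $(x,y)\mapsto\mu_x(y)$ is continuous, and hence so is $\Phi_1$. Since the projection $\Sigma_\omega\to\Sigma_{I(x)}$ is onto, we have $\Phi_1(x)\cong\Sigma_{I(x)}$. By Observation~\ref{thm:solenoid} this is a solenoid coding $x$ in degree $1$.

For the second variant let $C\subseteq[0,1]$ be the Cantor set. By the Tietze theorem there is a map $(\varphi,\psi)\colon[0,1]\to(\DD\times\DD^\omega)\times\DD$ taking $C$ onto $\Sigma_\omega\times\bS$. We put
\[
\Phi_2(x):=\{(\mu_x(\varphi(t)),\ \psi(t),\ d(t,C),\ t\cdot d(t,C)):t\in[0,1]\}.
\]
This is a Peano continuum depending continuously on $x$. The parameters $t\in C$ give a closed subset $Y\cong\Phi_1(x)\times\bS$. The other parameters are determined by the last two coordinates, so $\Phi_2(x)\setminus Y\cong[0,1]\setminus C$. By the countable sum theorem, $\dim\Phi_2(x)\leq2$ and $\dim(\Phi_2(x)/Y)\leq1$. Hence, the cohomology of the pair $(\Phi_2(x),Y)$ vanishes in degrees $2$ and $3$. The exact sequence of the pair and the K\"unneth formula give
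\[
H^2(\Phi_2(x))\cong H^2(\Phi_1(x)\times\bS)\cong H^1(\Phi_1(x))\cong G_{I(x)}.
\]
So $\Phi_2(x)$ is two-dimensional and codes $x$ in degree $2$.
\end{proof}

Since every separable metrizable space embeds into $Q$, we obtain the following.

\begin{corollary}\label{thm:sigma}
A separable metrizable space $M$ is $\sigma$-compact if and only if every subset of $\K(Q)$ homeomorphic to $M$ is equivalent to a closed subset.
\end{corollary}

\begin{remark}
Let $M\subseteq Q$ be $G_\delta$ but not $F_\sigma$. The $G_\delta$ families $\Phi_1[M]$ and $\Phi_2[M]$ show that Theorem~\ref{thm:hereditary} fails for one-dimensional continua and for two-dimensional Peano continua.

Also, no finite set of spaces can replace the polyhedra in Theorem~\ref{thm:one}(i). Let $\C$ consist of all sums of a member of $\Phi_1[M]$ and a finite space, together with finitely many arbitrary compacta. We take $n\geq1$ such that none of the latter has exactly $n$ components. The compacta with exactly $n$ components form a difference of two open subsets of $\K(Q)$. If $\C$ were equivalent to a closed family, its members with $n$ components would therefore be equivalent to an $F_\sigma$ family. They code exactly the points of $M$, contrary to Theorem~\ref{thm:Bartos} and Proposition~\ref{thm:coded}.
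\end{remark}

\section{The strong and the weak notions}

We have seen that the middle implication in \eqref{eq:chain} is strict. Let us turn to the other two. The last one is settled by a classical theorem.

\begin{observation}\label{thm:Polishable}
Every Polishable class of compacta is strongly Polishable. Indeed, if $q\colon A\to B$ is a map between Polish spaces with compact fibers, then $\{(b,a):q(a)=b\}$ is a Borel set with compact sections. By \cite[Theorem~28.8]{Kechris} the sections of such a set form a Borel function $B\to\K(A)$. Its range is analytic, and we use Theorem~\ref{thm:known}(ii).
\end{observation}

For the first implication we need two simple facts about spirals.

\begin{observation}\label{thm:spirals}
The parameter of the ray of a spiral extends to a map onto $[0,\infty]$. It follows that every nonempty subcontinuum of a spiral is an arc or a point in the ray, a subset of the remainder, or the union of the remainder and a tail of the ray.

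Every neighborhood in $Q\times[0,1]$ of a nonempty continuum $X\times\{0\}$ contains a spiral with remainder $X\times\{0\}$. Indeed, $X$ has arbitrarily small path-connected neighborhoods in $Q$. So there is a path $\gamma\colon[0,\infty)\to Q$ staying as close to $X$ as we wish such that the images of the intervals $[j,j+1]$ converge to $X$. We use the ray $t\mapsto(\gamma(t),\varepsilon2^{-t})$ for a small $\varepsilon>0$.
\end{observation}

\begin{theorem}\label{thm:weak}
There is a compactifiable class of one-dimensional continua that is not strongly compactifiable.
\end{theorem}

\begin{proof}
In the notation of the proof of Theorem~\ref{thm:converse}, let $o_x:=\mu_x(1,(1)_n)$ and
\[
W(x):=(\Phi_1(x)\times\{o_x\})\cup(\{o_x\}\times\Phi_1(x)).
\]
We regard $W$ as a map $Q\to\C(Q)$. The continuum $W(x)$ is a one-point union of two solenoids, and $H^1(W(x))\cong G_{I(x)}\oplus G_{I(x)}$. So it codes $x$ in degree $1$.

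Let $x_n$, $n\in\omega$, be distinct points forming a dense subset of $Q$, and let $M$ be its complement. By the Baire theorem $M$ is not $F_\sigma$. Let $V_n\subseteq Q\times[0,1]$ be a spiral with remainder $W(x_n)\times\{0\}$ lying within $2^{-n}$ of this remainder. The class
\[
\C:=W[M]\cup\{V_n:n\in\omega\}
\]
consists of one-dimensional continua. The set
\[
\{(x,y,0):x\in Q,\ y\in W(x)\}\cup\bigcup_{n\in\omega}(\{x_n\}\times V_n)\subseteq Q\times Q\times[0,1]
\]
is compact, and its projection onto the first factor shows that $\C$ is compactifiable.

By Lemma~\ref{thm:charts} applied to \eqref{eq:universal}, the family $\mathcal{N}:=\{K\in\C(Q):H^1(K)\neq0\}$ is $\sigma$-compact. Inclusion is a closed relation and union is a continuous operation, so the saturated family
\[
\E:=\{K\cup L:K,L\in\mathcal{N},\ K\nsubseteq L,\ L\nsubseteq K\}
\]
is $\sigma$-compact as well. It contains every $W(x)$, but it contains no spiral. Indeed, if a spiral is the union of $K,L\in\mathcal{N}$ and $K$ contains the initial point of the ray, then $K$ is the whole spiral by Observation~\ref{thm:spirals}, and so $L\subseteq K$.

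If $\C$ were equivalent to a closed family $\G\subseteq\K(Q)$, then $W[M]$ would be equivalent to the $F_\sigma$ family $\G\cap\E$. This is impossible by Theorem~\ref{thm:Bartos} and Proposition~\ref{thm:coded}.
\end{proof}

\begin{corollary}\label{thm:picture}
For classes of compacta, Polishability and strong Polishability coincide. The other two implications in \eqref{eq:chain} cannot be reversed, even for classes of one-dimensional continua. For classes of zero-dimensional compacta all four properties coincide.
\end{corollary}

\begin{proof}
We combine Observation~\ref{thm:Polishable} with Theorems~\ref{thm:converse}, \ref{thm:weak}, and~\ref{thm:hereditary}.
\end{proof}

\section{Classes of spirals}

Let $X$ be a continuum and let $\gamma\colon[0,\infty)\to X$ be a path each of whose tails is dense in $X$. Then
\[
S(\gamma):=(X\times\{0\})\cup\{(\gamma(t),2^{-t}):t\geq0\}\subseteq X\times[0,1]
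\]
is a spiral over $X$. It depends continuously on $\gamma$ with respect to uniform convergence on compact sets.

\begin{theorem}\label{thm:arc}
The class of all spirals over the arc is strongly compactifiable.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the Polish space of all paths $\gamma\colon[0,\infty)\to[0,1]$ such that $\gamma(j)=j\bmod2$ for $j\in\omega$. Given a spiral $S$ over $[0,1]$, we can parametrize its ray $\rho$ so that $\rho(2j)\to0$ and $\rho(2j+1)\to1$. By the Tietze theorem there is a retraction $r\colon S\to[0,1]$ with $r\circ\rho\in\Gamma$, and then $S\cong S(r\circ\rho)$. So our class is equivalent to the analytic family $\{S(\gamma):\gamma\in\Gamma\}$.

Let $\zeta\in\Gamma$ be affine on each interval $[j,j+1]$. By Theorem~\ref{thm:like} it is enough to show that $S(\gamma)$ is $\{S(\zeta)\}$-like for every $\gamma\in\Gamma$. Let $\gamma_k$ agree with $\gamma$ on $[0,k]$ and with $\zeta$ on $[k,\infty)$, so that $S(\gamma_k)\cong S(\zeta)$. We define $e_k\colon S(\gamma)\to S(\gamma_k)$ as follows. If $t\in[j,j+1]$ and $j\geq k$, then $e_k(\gamma(t),2^{-t}):=(\gamma(t),2^{-s})$ where $s\in[j,j+1]$ satisfies $\zeta(s)=\gamma(t)$. All other points are fixed. The maps $e_k$ are continuous surjections that together separate points, and the fibers of $e_{k+1}$ refine those of $e_k$. Hence, $S(\gamma)$ is the inverse limit of the spaces $S(\gamma_k)$ with surjective bonding maps.
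\end{proof}

For the negative result we use spirals with prescribed numbers of turns, an idea going back to Waraszkiewicz \cite{Waraszkiewicz}.

\begin{definition}
Let $\TT:=\RR/\ZZ$, let $X_1:=\TT$, and let $X_2:=(\TT\times\{0\})\cup(\{0\}\times\TT)\subseteq\TT^2$ be the figure eight. Let $\nu\in\{1,2\}$ and let $x\in\NN_+^\omega$ be a sequence of positive integers. We define a unit-speed path $\theta^\nu_x\colon[0,\infty)\to\RR^\nu$ that starts at $0$ and alternates straight \emph{runs} and \emph{steps}, beginning with a run. The run number $i=0,1,\dots$ increases the first coordinate by $x(i)$. A step is the move by $-1$ if $\nu=1$, and by $(0,1)$ if $\nu=2$. We put $S^\nu_x:=S(\theta^\nu_x\bmod\ZZ^\nu)$, which is a spiral over $X_\nu$.
\end{definition}

Note that from the end of the run number $k$ on, the first coordinate of $\theta^\nu_x$ is at least $x(k)-1$.

\begin{theorem}\label{thm:eight}
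The following classes are not compactifiable:
\begin{enumerate}
\item the analytic class of planar continua $\C_1:=\{S^1_x:x\in\NN_+^\omega\}$,
\item the class $\C_2$ of all spirals over the figure eight.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\C_1$ is a continuous image of $\NN_+^\omega$ in the hyperspace of an annulus, so it is analytic and its members are planar. Let $\nu\in\{1,2\}$ and suppose that $q\colon A\to B$ witnesses compactifiability of $\C_\nu$. By pulling $q$ back along a surjection $2^\omega\to B$ we may suppose that $B=2^\omega$. We put $\delta:=1/10$ and use the maximum metrics on $\RR^\nu$ and $\TT^\nu\times[0,1]$.

\emph{A limit fiber.} For every $x$ we choose a homeomorphism $\varphi_x$ of a fiber of $q$ onto $S^\nu_x$. Since $\TT^\nu\times[0,1]$ is an ANR, $\varphi_x$ extends over a neighborhood of the fiber. The neighborhood may be taken clopen, so we get an extension $\varphi_x\colon A\to\TT^\nu\times[0,1]$. The space of such maps is separable and $\NN_+^\omega$ is not $\sigma$-compact. Hence, there is a map $(g,h)\colon A\to\TT^\nu\times[0,1]$ such that the set $E:=\{x:d(\varphi_x,(g,h))<\delta\}$ has non-compact closure. So there are $k\in\omega$ and $x_n\in E$ with $x_n(k)\to\infty$.

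Let $A_{b_n}$ be the fiber chosen for $x_n$. We denote its remainder by $Y_n$ and its ray, parametrized as in $S^\nu_{x_n}$, by $\rho_n$. We also write $\theta_n:=\theta^\nu_{x_n}$. After passing to a subsequence we have $b_n\to b$, $Y_n\to L$, and $\rho_n(0)\to e$, where $L\subseteq A_b$ is a continuum and $e\in A_b$. The fiber $A_b$ is a spiral with a ray $\rho$ and a remainder $Y\cong X_\nu$. If $\nu=1$, we identify $A_b$ with some $S^1_y$ and parametrize $\rho$ accordingly.

The restriction of $g$ to $Y_n$ is homotopic in $\TT^\nu$ to a homeomorphism onto $X_\nu$, so it induces an injection $H^1(\TT^\nu)\to H^1(Y_n)$. A class vanishing on $L$ vanishes on $Y_n$ for large $n$, and so $g$ also induces an injection $H^1(\TT^\nu)\to H^1(L)$. The first cohomology groups of arcs and of proper subcontinua of $X_\nu$ have rank less than $\nu$. Hence, by Observation~\ref{thm:spirals}, $Y\subseteq L$ and $L/Y$ is an arc or a point. It follows that $H^1(L)\to H^1(Y)$ is injective, so every coordinate of $g$ is essential on $Y$. Moreover, $h\leq\delta$ on $L$ and $h(e)\geq1-\delta$. Therefore, $e=\rho(t_0)$ for some $t_0$.

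\emph{The rays $\rho_n$ follow the ray $\rho$.} Let $\tau\colon A\to[0,\infty]$ be a map such that $\tau(\rho(t))=t$ for every $t$ and $\tau=\infty$ on $Y$. Let $t>t_0$. For large $n$ we have $\tau(\rho_n(0))<t$, while $\tau$ exceeds $t$ somewhere on $Y_n$ and so somewhere on the ray $\rho_n$. Let $T_n(t)$ be the least $T$ with $\tau(\rho_n(T))=t$. It increases with $t$. Also, $\rho_n(T_n(t))\to\rho(t)$ since $\rho(t)$ is the only point of $A_b$ where $\tau=t$.

Let $\gamma\colon[0,\infty)\to\RR^\nu$ be the lift of $g\circ\rho$ with $\|\gamma(t_0)\|\leq\delta$. We claim that for every $t>t_0$,
\begin{equation}\label{eq:follow}
\|\theta_n(T_n(t))-\gamma(t)\|<2\delta\quad\text{for all large }n.
\end{equation}
On some neighborhood $U\subseteq A$ of the arc $A_b\cap\{\tau\leq t\}$ the map $g$ has a lift $\tilde g\colon U\to\RR^\nu$ with $\tilde g\circ\rho=\gamma$ on $[0,t]$. By compactness, $A_{b_n}\cap\{\tau\leq t\}\subseteq U$ for large $n$, and then $\tilde g\circ\rho_n-\theta_n$ is defined on $[0,T_n(t)]$. This map stays within $\delta$ of $\ZZ^\nu$, and so within $\delta$ of a single lattice point. Its value at $0$ converges to $\gamma(t_0)$, so this lattice point is $0$ for large $n$. Since $\tilde g(\rho_n(T_n(t)))\to\gamma(t)$, we obtain \eqref{eq:follow}.

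\emph{Counting the runs.} We claim that for every $s>t_0$ there is $s'>s$ such that for all large $n$ the interval $[T_n(s),T_n(s')]$ contains both a time interior to a run of $\theta_n$ and a time interior to a step of $\theta_n$.

Let $\nu=2$. Both coordinates of $g$ map $Y$ onto $\TT$ since they are essential there. So there are arbitrarily large $t$ such that the first coordinate of $\gamma(t)$ is within $\delta$ of $\frac12+\ZZ$. By \eqref{eq:follow}, for such $t$ and large $n$ the first coordinate of $\theta_n(T_n(t))$ is not an integer, and so $T_n(t)$ is interior to a run. The second coordinate gives the steps in the same way.

Let $\nu=1$. The map $g$ has some degree $m\neq0$ on the circle $Y$. As the integer $j$ tends to infinity, $\gamma(j+1)-\gamma(j)$ tends to $m$ along the intervals $[j,j+1]$ lying in runs of $\theta^1_y$, and it tends to $-m$ along the steps. So the difference is greater than $1/2$ for arbitrarily large $j$, and less than $-1/2$ for arbitrarily large $j$. By \eqref{eq:follow}, for such $j$ and large $n$ the number $\theta_n(T_n(j+1))-\theta_n(T_n(j))$ is positive or negative, respectively. The claim follows since $\theta_n$ increases only during runs and decreases only during steps.

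Using the claim $2k+1$ times, we find $t$ such that for all large $n$ the path $\theta_n$ switches between runs and steps at least $2k+1$ times before $T_n(t)$. By then it has completed the run number $k$, so the first coordinate of $\theta_n(T_n(t))$ is at least $x_n(k)-1$. This tends to infinity, which contradicts \eqref{eq:follow}.
\end{proof}

Thus the answer to Minc's question is negative in general. We do not know where the dividing line lies.

\begin{question}
For which continua $X$ is the class of all spirals over $X$ compactifiable?
\end{question}

\end{document}
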